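\documentclass[a4paper,12pt]{amsart}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RC}{RC}

\title[Roots and developments in Hahn fields]{Optimal bounds for roots and developments in Hahn fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every root of a polynomial over a Hahn field is computable from one jump of the data, whatever its length and in any characteristic. Two jumps find all the roots uniformly, and both bounds are attained. This settles the question whether the transfinite bounds of Knight, Lange and Solomon \cite{kls} are optimal. We also show that every countable real closed field has a truncation closed embedding in a Hahn field that is computable from its second jump. This lowers the bound $\Delta^0_{\omega^\omega}$ of Knight and Lange \cite{kl1,kl2} to the optimal level $\Delta^0_3$.
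\end{abstract}

\maketitle

\section{Introduction}

Fields of generalized power series go back to Hahn.

\begin{dfn}
Let $K$ be a field and $G$ an ordered abelian group. The {\em Hahn field} $K((G))$ consists of the series $s=\sum_{g\in G}s(g)t^g$, with $s(g)\in K$, whose support $\supp s=\{g\mid s(g)\neq0\}$ is well ordered. The {\em length} of $s$ is the order type of its support. When $K$ and $G$ are countable, the {\em complexity} of $s$ is that of the function $g\mapsto s(g)$.
\end{dfn}

\noindent Mac Lane \cite{mac} proved that $K((G))$ is algebraically closed if $K$ is algebraically closed and $G$ is divisible. Knight, Lange and Solomon \cite{kls} studied the complexity of the roots in characteristic $0$. They follow the Newton--Puiseux process term by term, and their bounds climb the hyperarithmetical hierarchy as the length grows. Whether these bounds are optimal was left open, see \cite{hkl}. Similarly, Mourgues and Ressayre \cite{mr} embedded every real closed field $R$ in a Hahn field with truncation closed image. For countable $R$, Knight and Lange \cite{kl1,kl2} bounded the lengths of the series involved and obtained the bound $\Delta^0_{\omega^\omega}(R)$ for this construction.

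In this paper we show that length plays no role in either problem. One jump computes each root, two jumps compute the roots uniformly, and neither bound can be improved (Theorems \ref{roots} and \ref{sharp}). Two jumps of $R$ compute a truncation closed embedding, and one does not suffice (Theorem \ref{dev}). The main point is to enumerate the terms of a series in no particular order, allowing repeated exponents and cancellation. Hensel's lemma can be applied to such enumerations any number of times at no cost, and a single jump collects the terms at the end.

\section{Preliminaries}

\subsection{Summable families}

For $s\in K((G))$ and $g\in G$, the {\em truncation} of $s$ at $g$ is $s|_g=\sum_{h<g}s(h)t^h$. Every proper initial segment of $s$ has this form. We write $s^-=s|_0$, and $s^+$ for the part of $s$ with positive exponents. The valuation of $s\neq0$ is $v(s)=\min\supp s$.

\begin{dfn}
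A family $(c_i,g_i)_{i\in I}$ in $K\times G$ is {\em summable} if the set $\{g_i\mid i\in I\}$ is well ordered and each of its elements equals $g_i$ for only finitely many $i$. Such a family has a {\em sum} $\sum_ic_it^{g_i}\in K((G))$.
\end{dfn}

Equivalently, there is no infinite sequence of distinct indices along which the exponents are non-increasing.

\begin{fact}\label{neumann} (Neumann \cite{neu}) Let $(c_i,g_i)_{i\in I}$ and $(d_j,h_j)_{j\in J}$ be summable.

\noindent {\it (a)} The family $(c_id_j,g_i+h_j)_{i,j}$ is summable, and its sum is the product of the two sums.

\noindent {\it (b)} If $g_i>0$ for all $i$, then the family $(c_{i_1}\cdots c_{i_m},g_{i_1}+\ldots+g_{i_m})$, indexed by all nonempty finite sequences from $I$, is summable.

\noindent {\it (c)} If $\ep_0,\ldots,\ep_n\in K((G))$ have positive valuation, then substituting $\ep_j$ for $Y_j$ defines a $K$-algebra homomorphism $K[[Y_0,\ldots,Y_n]]\to K((G))$.
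\end{fact}

\subsection{Facts on valued and ordered fields}

The following are standard, see \cite{ep}. An ordered field always carries its natural valuation $v$. Its {\em infinitesimal} elements, including $0$, are those of positive valuation.

\begin{fact}\label{val}
{\it (a)} A valued field is henselian if and only if every polynomial $f$ over the valuation ring with $v(f(0))>0$ and $v(f'(0))=0$ has a root of positive valuation.

\noindent {\it (b)} (Ostrowski) Let $L$ be a finite extension of a henselian field $F$ with the same value group and residue field. If the residue characteristic is $0$, then $L=F$. If it is $p>0$, then $[L:F]$ is a power of $p$.

\noindent {\it (c)} A real closed field is henselian. If it has finite transcendence degree over $\Q$, then its value group has finite rational rank.

\noindent {\it (d)} If $k$ is real closed and $G$ is divisible, then $k((G))$ is real closed. If $k$ is also archimedean, then the natural valuation of $k((G))$ is $s\mapsto\min\supp s$.
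\end{fact}

If $R$ is real closed and $B\subset R$, we write $\RC(B)$ for the real closure of $\Q(B)$ in $R$.

\begin{fact}\label{cut}
Let $F\subset R$ and $L$ be real closed fields, and let $\delta:F\to L$ be an embedding. Suppose that $u\in R\setminus F$ and $y\in L$, and that $u-b$ and $y-\delta(b)$ have the same sign for all $b\in F$. Then $\delta$ extends uniquely to an embedding of $\RC(F\cup\{u\})$ in $L$ sending $u$ to $y$.
\end{fact}

\subsection{Computability}

Let $X\subset\omega$. We call a structure {\em $X$-computable} if its universe is an $X$-computably enumerable ($X$-c.e.) subset of $\omega$ on which the operations and relations are computable from $X$. If $R$ is an $X$-computable real closed field and $B\subset R$ is $X$-c.e., then $\RC(B)$ is $X$-c.e., uniformly in an index for $B$.

\section{Background on developments}

We recall the embeddings of \cite{mr} in the form that we need. A set of series is {\em truncation closed} if it contains all truncations of its elements.

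Let $F$ be a real closed field. Let $k\subset F$ be an archimedean real closed subfield, and let $\Gamma$ be a divisible subgroup of $(F^{>0},\cdot)$ on which $v$ is injective. We put $G=v(\Gamma)$ and write $t^g$ for the element of $\Gamma$ of value $g$. In computations, $g$ is represented by $t^g\in F$.

\begin{dfn}
The triple $(k,\Gamma,\delta)$ is a {\em development} of $F$ if $\delta:F\to k((G))$ is a field embedding, $\delta(ct^g)=ct^g$ for all $c\in k$ and $g\in G$, and $\delta(F)$ is truncation closed. It is {\em computable in $Y$} if $Y$ computes the sets $k$ and $\Gamma$ and the function $(a,g)\mapsto\delta(a)(g)$.
\end{dfn}

Such a $\delta$ preserves the order, hence the valuation. So every nonzero $a\in F$ has the form $ct^g(1+\ep)$, with $c\in k$, $g\in G$ and $\ep$ infinitesimal. In other words, $k$ is a {\em residue field section} and $\Gamma$ is a {\em value group section} of $F$.

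Mourgues and Ressayre proved that every real closed field has a development. We use the following part of their argument.

\begin{fact}\label{trunc} (\cite{mr}, see also \cite{vdd})
Let $k$ be real closed and $G$ divisible. Let $A\subset k((G))$ be a truncation closed set containing $t^g$ for all $g\in G$. Then the real closure of $k(A)$ in $k((G))$ is truncation closed.
\end{fact}

In \cite{mr} truncation closedness is shown to survive two steps: adjoining a series whose proper truncations are already in the field, and passing to the real closure. The form above follows by adjoining the elements of $A$ in order of length.

The lower bound in Section \ref{devsec} is due to Knight and Lange.

\begin{theo}\label{KL}\cite{kl1}
There is a computable real closed field with no $\Sigma^0_2$ residue field section.
\end{theo}

\section{Roots of polynomials}

In this section $K$ and $G$ are $X$-computable.

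\begin{dfn}
An {\em $X$-presentation} of $s\in K((G))$ is a partial $X$-computable function $i\mapsto(c_i,g_i)$ which, as a family indexed by its domain, is summable with sum $s$. A {\em code} for $s$ is an index of an $X$-presentation of $s$.
\end{dfn}

Every $X$-computable series has a code: list its nonzero terms.

\begin{lem}\label{collect}
A series with a code is $X'$-computable, uniformly in the code. Given a code for $s$, the oracle $X''$ decides whether $s=0$.
\end{lem}

\begin{proof}
For $g\in G$, the set $\{i\mid g_i=g\}$ is finite and $X$-c.e. With $X'$ we list it, asking after each element whether there is another. Then $s(g)$ is the sum of the corresponding $c_i$. It follows that $s=0$ is a $\Pi^0_1(X')$ condition.
\end{proof}

Let $n\geq1$, let $\bar c=(c_2,\ldots,c_n)$ be a tuple from $K$, and let $\ep_0,\ldots,\ep_n$ be series of positive valuation. We will solve equations of the form
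\begin{equation}\label{hensel}
y=\ep_0+\ep_1y+\sum_{j=2}^n(c_j+\ep_j)y^j,\qquad v(y)>0.
\end{equation}
There is at most one solution. Indeed, two solutions $y,y'$ satisfy $y-y'=(y-y')z$ for some $z$ with $v(z)>0$.

\begin{lem}\label{ops}
Given codes for $a,b,a_0,\ldots,a_n$, the oracle $X$ uniformly computes codes for the following series.
\begin{enumerate}[(i)]
\item $ct^g$, for $c\in K$ and $g\in G$, as well as $a+b$ and $ab$.
\item The part of $a$ whose exponents lie in a given interval with endpoints in $G\cup\{\pm\infty\}$.
\item The solution of (\ref{hensel}) for a given $\bar c$, where $\ep_j=a_j^+$.
\item If $K$ is perfect of characteristic $p>0$ and $G$ is divisible, the series $a^{1/p}$ and a solution of $y^p-y=a^-$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Use a single term, the disjoint union of the two families, and Fact \ref{neumann}(a).

\noindent (ii) Discard the terms whose exponents lie outside the interval.

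\noindent (iii) Consider the equation
\[
\Phi=Y_0+Y_1\Phi+\sum_{j=2}^n(c_j+Y_j)\Phi^j
\]
for a power series $\Phi=\sum_{\mu\neq0}\Phi_\mu Y_0^{\mu_0}\cdots Y_n^{\mu_n}$ over $K$ without constant term. The homogeneous part of degree $m$ of the right side involves only the parts of $\Phi$ of degree less than $m$. So there is a unique solution, and $X$ computes its coefficients from $\bar c$. By Fact \ref{neumann}(c), $\Phi(\ep_0,\ldots,\ep_n)$ solves (\ref{hensel}).

By (ii) we have presentations of the $\ep_j$ in which all exponents are positive. For each $\mu\neq0$ and each choice, for $j=0,\ldots,n$, of a sequence of $\mu_j$ indices from the presentation of $\ep_j$, enumerate one term. Its coefficient is $\Phi_\mu$ times the product of the chosen coefficients, and its exponent is the sum of the chosen exponents. This family is summable by Fact \ref{neumann}(b), applied to the disjoint union of the $n+1$ presentations. Its sum is $\Phi(\ep_0,\ldots,\ep_n)$.

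\noindent (iv) Let $(c_i,g_i)_i$ present $a$. The Frobenius map acts term by term, and $p$-th roots in $K$ and quotients by $p$ in $G$ can be found by search. So $(c_i^{1/p},g_i/p)_i$ presents $a^{1/p}$. Now consider the family
\[
(c_i^{1/p^m},\,g_i/p^m)\qquad(g_i<0,\ m\geq1).
\]
Suppose its exponents are non-increasing along an infinite sequence of distinct pairs $(i,m)$. Passing to a subsequence, we may assume that $g_i$ and $m$ are both non-decreasing. As $g_i<0$, an increase in either of them would increase $g_i/p^m$. Hence both are constant, contradicting the summability of $(c_i,g_i)_i$. So the family is summable. Its sum is $y=\sum_{m\geq1}(a^-)^{1/p^m}$, and $y^p-y=a^-$.
\end{proof}

None of these operations requires a test on the sums of the given presentations. In particular, we never need to know a valuation or to recognize a cancellation.

The proof of the next theorem follows the argument by which Rayner \cite{ray} showed that certain subfields of Hahn fields, defined by conditions on supports, are algebraically closed.

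\begin{theo}\label{closed}
Suppose that $K$ is algebraically closed and $G$ is divisible. Given codes for $a_0,\ldots,a_n$, the oracle $X$ uniformly enumerates a set of codes whose series form an algebraically closed subfield of $K((G))$ containing $a_0,\ldots,a_n$.
\end{theo}

\begin{proof}
Close the given codes under the operations of Lemma \ref{ops}, using (iv) only in positive characteristic. The resulting set of codes is $X$-c.e. Let $P$ be the set of series that they code. It is a ring containing all $ct^g$.

Let $a\in P$ be nonzero, with leading term $ct^g$. Then $a=ct^g(1-\ep)$, where $\ep\in P$ and $v(\ep)>0$. The solution of $y=\ep+\ep y$ lies in $P$, and $1+y=(1-\ep)^{-1}$. So $P$ is a field. Its residue field is $K$ and its value group is $G$.

Let $f$ be a polynomial over the valuation ring of $P$ with $v(f(0))>0$ and $v(f'(0))=0$. Dividing by $f'(0)$, we can write $f(y)=0$ as
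\[
y=b_0+\sum_{j\geq2}b_jy^j,
\]
where $b_j\in P$, $v(b_j)\geq0$ and $v(b_0)>0$. Since $b_j=b_j(0)+b_j^+$, this is an equation of the form (\ref{hensel}), and it has a solution in $P$. By Fact \ref{val}(a), $P$ is henselian.

As $K$ is algebraically closed and $G$ is divisible, every finite extension of $P$ has residue field $K$ and value group $G$. In characteristic $0$ we are done by Fact \ref{val}(b).

Suppose that the characteristic is $p>0$. Then $P$ is perfect, and the Galois group of each finite Galois extension of $P$ is a $p$-group. If $P$ were not algebraically closed, it would therefore have a cyclic extension of degree $p$. Then some equation $y^p-y=a$ with $a\in P$ would have no solution in $P$. But $a=a^-+a(0)+a^+$, and each of the three summands has the form $y^p-y$ with $y\in P$. This holds for $a^-$ by Lemma \ref{ops}(iv), for $a(0)$ because $K$ is algebraically closed, and for $a^+$ because $P$ is henselian. Adding the three solutions gives a contradiction.
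\end{proof}

\begin{theo}\label{roots}
Let $K$ be an $X$-computable field and $G$ an $X$-computable ordered abelian group. Let $f$ be a nonzero polynomial over $K((G))$ with $X$-computable coefficients.
\begin{enumerate}[(i)]
\item Every root of $f$ in $K((G))$, and every initial segment of such a root, is computable in $X'$.
\item If $K$ is algebraically closed and $G$ is divisible, then $X''$ computes codes for all the roots of $f$, listed with multiplicity, uniformly in indices for the coefficients. In particular, the roots are uniformly computable in $X''$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) By Rabin's theorem \cite{rab}, $K$ embeds $X$-computably in an $X$-computable algebraic closure $\overline K$. Likewise $G$ embeds $X$-computably in an $X$-computable copy $\overline G$ of its divisible hull. The coefficients of $f$ have codes as elements of $\overline K((\overline G))$. By Theorem \ref{closed} so does every root, and by Lemma \ref{ops}(ii) so does every truncation of a root. Lemma \ref{collect} computes their coefficients in $\overline K$ from $X'$. We find the corresponding elements of $K$ by search.

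\noindent (ii) By Lemma \ref{collect}, $X''$ finds the degree $n$ of $f$. Let $a_n$ be the leading coefficient. Search the set of codes from Theorem \ref{closed} for series $r_1,\ldots,r_n$ such that $f=a_n\prod_j(x-r_j)$. By Lemmas \ref{ops}(i) and \ref{collect}, $X''$ can test this identity. The search succeeds by Theorem \ref{closed}.
\end{proof}

Quadratic polynomials already show that both bounds are attained. Let $\overline\Q$ be a computable copy of the algebraic numbers, and let $(W_e)_{e\in\omega}$ be the usual list of the c.e.\ sets.

\begin{theo}\label{sharp}
\begin{enumerate}[(i)]
\item For every $X$ there is a quadratic polynomial over $\overline\Q((\Q))$, with $X$-computable coefficients, each of whose roots computes $X'$.
\item Let $G=\Q\times\Q$, ordered lexicographically. There is a uniformly computable sequence $(f_e)_{e\in\omega}$ of quadratic polynomials over $\overline\Q((G))$ with the following property. For every choice of roots $r_e$ of $f_e$, the function $(e,g)\mapsto r_e(g)$ computes $\emptyset''$.
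\end{enumerate}
\end{theo}

\begin{proof}
Let $W$ be an $X$-c.e.\ set, enumerated without repetitions and with at most one element at each stage. Let $p_n$ be the $n$-th odd prime. We define a series $s$ by putting the two terms
\[
t^{1-1/p_n}\qquad\text{and}\qquad t^{2i+1+1/p_n}
\]
into $s$ whenever $i$ enters $W$ at stage $n$. The exponents of the first kind form an increasing sequence in $(0,1)$. There is at most one exponent of the second kind in each interval $(2i+1,2i+2)$. So the support of $s$ is well ordered, and it contains no integer. The denominator of an exponent determines its stage, so $s$ is $X$-computable.

\begin{claim}
We have $s^2=w+2\sum_{i\in W}t^{2i+2}$, where $w$ is $X$-computable uniformly in the enumeration of $W$.
\end{claim}

\begin{proof}
The product of two terms from distinct stages $n$ and $m$ has an exponent with denominator $p_np_m$. The square of a term from stage $n$ has an exponent with denominator $p_n$. The product of the two different terms from stage $n$ is $t^{2i+2}$, and it occurs twice. Let $w$ be the part of $s^2$ with non-integer exponents. The denominator of $q\notin\Z$ tells us the at most two stages that can contribute to $w(q)$.
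\end{proof}

For any series $u$, the roots of $x^2-2sx+u$ are $s\pm\sqrt D$, where $D=s^2-u$.

\noindent (i) Take $W=X'$ and $u=w-1$. Then $D=1+2\sum_{i\in W}t^{2i+2}$, so its square roots lie in $\overline\Q[[t]]$. The part of a root with integer exponents is therefore $\pm\sqrt D$. From this ordinary power series we compute $D$, and hence $W$.

\noindent (ii) Identify $\Q$ with the convex subgroup $\{0\}\times\Q$ of $G$, and let $\gamma=(1,0)$. Take $X=\emptyset$, and let $s_e$ and $w_e$ be the series obtained from $W_e$. Let $f_e=x^2-2s_ex+u_e$, where
\[
u_e=w_e+2\sum_{i\in\omega}t^{2i+2}-t^{2\gamma}.
\]
Then $D=t^{2\gamma}-2\sum_{i\notin W_e}t^{2i+2}$. If $W_e=\omega$, the roots are $s_e\pm t^\gamma$, so $r_e(\gamma)=\pm1$. Otherwise, let $i$ be the least number not in $W_e$. Then $D=-2t^{2i+2}(1+\ep)$, where $v(\ep)>0$ and $\supp\ep$ lies in the group $\Z+2\Z\gamma$. By the binomial series, the support of $\sqrt D$ lies in the same group, so $r_e(\gamma)=0$. Thus $r_e(\gamma)\neq0$ if and only if $W_e=\omega$, and this is a $\Pi^0_2$-complete condition.
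\end{proof}

Theorems \ref{roots}(i) and \ref{sharp}(i) together determine the Turing ideals in which Mac Lane's theorem holds.

\begin{cor}
A Turing ideal $\mathcal I$ is closed under the jump if and only if, for every algebraically closed $K\in\mathcal I$ and every divisible $G\in\mathcal I$, the series of $K((G))$ that belong to $\mathcal I$ form an algebraically closed field.
\end{cor}

One may also ask for the initial segment of a prescribed length, uniformly in the polynomial. This adds only the cost of counting along a well ordering, which is present already for the polynomial $x-s$.

\begin{cor}
In Theorem \ref{roots}(ii), let $1\leq n<\omega$ and $\alpha\leq\omega^n$. The series formed by the first $\alpha$ terms of each root (the whole root, if it is shorter) is uniformly computable in $X^{(2n+1)}$.
\end{cor}

\begin{proof}
We find a code for a root with $X''$. Its support $S_0$ is then computable in $X'$. Let $S_{j+1}$ consist of the elements of $S_j$ that have a predecessor in $S_j$ but no immediate one. Then $S_j$ is computable in $X^{(2j+1)}$. For $j\geq1$, it consists of the elements whose position in $S_0$ is a nonzero multiple of $\omega^j$. The position of $g\in S_0$ is less than $\omega^n$ if and only if only finitely many elements of $S_{n-1}$ lie below $g$. The oracle $X^{(2n+1)}$ decides this. In that case it also finds the Cantor normal form of the position, by counting elements of $S_{n-1},\ldots,S_0$ in turn.
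\end{proof}

\section{Developments of real closed fields}\label{devsec}

In this section $R$ is an $X$-computable real closed field. If $k,\Gamma\subset R$ are $X$-c.e., then $k$ and $G=v(\Gamma)$ are $X$-computable structures, so elements of $k((G))$ may have codes. A code remains a code for the same series when $k$ and $\Gamma$ are enlarged. Given a development $(k,\Gamma,\delta)$ of a subfield of $R$, a {\em coding} of a set $B$ is a partial $X$-computable function assigning to each $b\in B$ a code for $\delta(b)$.

We first show that passing to the real closure costs nothing.

\begin{lem}\label{rc}
Let $(k,\Gamma,\delta)$ be a development of $E=\RC(k\cup\Gamma\cup B)$, where $k,\Gamma,B\subset R$ are $X$-c.e. Suppose that $X$ decides which elements of $E$ are infinitesimal. If $B$ has a coding, then so does $E$, uniformly in indices for the data.
\end{lem}

\begin{proof}
We list elements of $E$, each together with a code for its image under $\delta$, by the following rules.
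\begin{enumerate}[(a)]
\item List the elements of $k\cup\Gamma\cup B$.
\item If $a$ and $b$ are listed, list $a+b$ and $ab$.
\item Suppose that $\ep_0,\ldots,\ep_n$ are listed and infinitesimal, that $c_2,\ldots,c_n\in k$, and that $y\in E$ is infinitesimal and satisfies the equation in (\ref{hensel}). Then list $y$.
\end{enumerate}
The conditions in these rules are $X$-c.e., and Lemma \ref{ops} supplies the codes. The code in (c) is correct because $\delta(y)$ is the unique solution of the corresponding equation in $k((G))$.

Let $E_0$ be the ring of listed elements. It suffices to show that $E_0=E$. A nonzero $a\in E_0$ has the form $ct^g(1-\ep)$, with $\ep\in E_0$ infinitesimal. The element $y=\ep/(1-\ep)$ satisfies $y=\ep+\ep y$, so it is listed. Hence $a^{-1}=c^{-1}t^{-g}(1+y)\in E_0$, and $E_0$ is a field.

Let $f$ be a polynomial over $E_0$ as in Fact \ref{val}(a). It has an infinitesimal root $y\in E$, since $E$ is henselian. As in the proof of Theorem \ref{closed}, the equation $f(y)=0$ can be written in the form (\ref{hensel}), with $c_j\in k$ and $\ep_j\in E_0$. So $y$ is listed, and $E_0$ is henselian. Finally, $E$ is algebraic over $E_0$ and has the same residue field and value group. By Fact \ref{val}(b), $E=E_0$.
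\end{proof}

The next lemma treats immediate extensions. Its first part is the extension step of \cite{mr}.

\begin{lem}\label{imm}
Let $(k,\Gamma,\delta)$ be a development of a real closed subfield $F$ of $R$. Let $r\in R\setminus F$, and suppose that $\Delta=\{v(r-a)\mid a\in F\}$ has no largest element. Let $E=\RC(F\cup\{r\})$.
\begin{enumerate}[(i)]
\item The map $\delta$ extends canonically to a development $(k,\Gamma,\delta)$ of $E$.
\item Suppose that $F$, $k$ and $\Gamma$ are $X$-c.e., that $F$ has a coding, and that $X$ decides which elements of $E$ are infinitesimal. Then $\delta(r)$ has a code, which $X$ computes from $r$ and indices for the data.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $v(r-a)<v(r-a')$, then $v(r-a)=v(a-a')$. Hence $\Delta\subset G$. Moreover, if both $v(r-a)$ and $v(r-a')$ exceed $g$, then $\delta(a)$ and $\delta(a')$ have the same coefficient at $g$. So we may define
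\[
y(g)=\begin{cases}\delta(a)(g)&\text{if $a\in F$ and $v(r-a)>g$,}\\ 0&\text{if there is no such $a$.}\end{cases}
\]
Below any element of its support, $y$ agrees with some $\delta(a)$. Thus $y\in k((G))$, and all proper truncations of $y$ lie in $\delta(F)$. Also $v(y-\delta(a))\geq v(r-a)$ for all $a\in F$.

Given $b\in F$, choose $a\in F$ with $v(r-a)>v(r-b)$. Then
\[
v(a-b)<v(r-a)\leq v(y-\delta(a)).
\]
So both $r-b$ and $y-\delta(b)$ have the sign of $a-b$. By Fact \ref{cut}, $\delta$ extends uniquely to an embedding of $E$ in $k((G))$ with $\delta(r)=y$. Its image is truncation closed by Fact \ref{trunc}, applied to $A=\delta(F)\cup\{y\}$.

\noindent (ii) The oracle $X$ can compare the valuations of two nonzero elements of $E$, by testing whether their quotients are infinitesimal. Fix an $X$-computable enumeration of $F$. Let $a_0=0$, and let $a_{j+1}$ be the first element $a$ in the enumeration with $v(r-a)>v(r-a_j)$. We find $\gamma_j=v(r-a_j)$ by searching through $\Gamma$.

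The increasing sequence $(\gamma_j)_{j<\omega}$ is cofinal in $\Delta$. Otherwise some $a\in F$ would be a candidate at every step, and the infinitely many distinct $a_{j+1}$ would all precede $a$ in the enumeration.

Put $\gamma_{-1}=-\infty$. For each $j$, enumerate those terms of the presentation of $\delta(a_j)$ whose exponents lie in $[\gamma_{j-1},\gamma_j)$. We obtain a sequence of summable families supported on successive disjoint intervals, so their union is summable. Its sum is $y$.
\end{proof}

\begin{theo}\label{dev}
Every $X$-computable real closed field $R$ has a development computable in $X''$. The truncation map, which sends $(a,g)$ to $\delta^{-1}(\delta(a)|_g)$, is computable in $X''$ as well. There is a computable real closed field with no development computable in $\emptyset'$.
\end{theo}

\begin{proof}
The last statement follows from Theorem \ref{KL}, since a development includes a residue field section.

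Let $r_0,r_1,\ldots$ be an $X$-computable enumeration of $R$. We build real closed subfields $F_0\subset F_1\subset\ldots$ of finite transcendence degree, with $r_n\in F_{n+1}$. We also build developments $(k_n,\Gamma_n,\delta_n)$ of $F_n$, each extending the previous one. The sets $F_n$, $k_n$ and $\Gamma_n$ will be $X$-c.e., and $F_n$ will have a coding. The oracle $X''$ is used only to find indices for these objects at stage $n+1$ from those at stage $n$.

Let $F_0=k_0=\RC(\emptyset)$ and $\Gamma_0=\{1\}$, and let $\delta_0$ be the identity. Suppose that $F=F_n$ and $(k,\Gamma,\delta)=(k_n,\Gamma_n,\delta_n)$ are given, and let $r=r_n$. The oracle $X'$ decides whether $r\in F$. If so, we change nothing. Otherwise we put $F_{n+1}=E=\RC(F\cup\{r\})$.

\begin{claim}\label{tau}
The oracle $X$ decides which elements of $E$ are infinitesimal, and $X''$ finds an index for such a procedure.
\end{claim}

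\begin{proof}
Call $\tau\in E$ {\em good} if it is infinitesimal and every $a\in E$ satisfies
\begin{equation*}
\exists m\geq1\ (|a|>1/m)\quad\text{or}\quad a=0\quad\text{or}\quad\exists m\geq1\ (|a|^m<\tau).
\end{equation*}
If $E$ is archimedean, then $0$ is good. Otherwise, by Fact \ref{val}(c), the value group of $E$ has a least nontrivial convex subgroup. Any $\tau>0$ whose value is a positive element of this subgroup is good. Being good is a $\Pi^0_2(X)$ condition, so $X''$ finds a good $\tau$. Given $a\in E$, we search for a witness to one of the three alternatives. The first implies that $a$ is not infinitesimal, and the other two imply that it is.
\end{proof}

Let $\Delta=\{v(r-a)\mid a\in F\}$. We distinguish three cases according to the structure of $\Delta$, as in the study of recursively saturated real closed fields in \cite{dkl}. By Claim \ref{tau}, $X$ can compare valuations in $E$. So the statement that $\Delta$ has no largest element is $\Pi^0_2(X)$. If it fails, $X'$ finds $a\in F$ for which $v(r-a)$ is largest, and decides whether $v(r-a)\in G$. Hence $X''$ determines which case holds.

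\medskip\noindent
{\bf Case} 1 ({\em Immediate extension}) - $\Delta$ has no largest element.

We keep $k$ and $\Gamma$ and extend $\delta$ by Lemma \ref{imm}(i). Lemma \ref{imm}(ii) gives a coding of $F\cup\{r\}$, and Lemma \ref{rc} gives a coding of $E$.

\medskip\noindent
{\bf Case} 2 ({\em New residue}) - $\Delta$ has a largest element $g=v(r-a)$, and $g\in G$.

Let $u=(r-a)/t^g$. Then $v(u-c)=0$ for all $c\in k$, since otherwise $v(r-a-ct^g)>g$. As $k$ is real closed, the residue of $u$ is transcendental over $k$. So $v$ is trivial on $k^*=\RC(k\cup\{u\})$, and $k^*$ is archimedean.

Regard $u$ as a constant series in $k^*((G))$, and let $b\in F$. If $v(b)<0$, then $u-b$ and $u-\delta(b)$ both have the sign of $-b$. If $v(b)\geq0$, then $b-c$ is infinitesimal for some $c\in k$, and both have the sign of $u-c$. By Fact \ref{cut}, $\delta$ extends to an embedding of $E=\RC(F\cup\{u\})$ in $k^*((G))$ that fixes $u$. This embedding fixes $k(u)$ and preserves the order, so it fixes $k^*$. Its image is truncation closed by Fact \ref{trunc}, applied to $A=\delta(F)$ in $k^*((G))$. Thus $(k^*,\Gamma,\delta)$ is a development of $E$. Lemma \ref{rc}, with $B=F$, gives a coding of $E$.

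\medskip\noindent
{\bf Case} 3 ({\em New value}) - $\Delta$ has a largest element $g=v(r-a)$, and $g\notin G$.

Let $u=|r-a|$ and $\Gamma^*=\{hu^q\mid h\in\Gamma,\ q\in\Q\}$. Since $G$ is divisible, $v$ is injective on $\Gamma^*$. Its image is $G^*=G\oplus\Q g$, and $u$ is the element of $\Gamma^*$ of value $g$.

For $b\in F$ we have $v(b)\neq g$. If $v(b)>g$, then $u-b$ and $t^g-\delta(b)$ are both positive. If $v(b)<g$, both have the sign of $-b$. By Fact \ref{cut}, $\delta$ extends to an embedding of $E=\RC(F\cup\{u\})$ in $k((G^*))$ with $\delta(u)=t^g$. Positive roots are unique, so $\delta(u^q)=t^{qg}$ for all $q\in\Q$. The image is truncation closed by Fact \ref{trunc}, applied to $A=\delta(F)\cup\{t^h\mid h\in G^*\}$. Thus $(k,\Gamma^*,\delta)$ is a development of $E$. Lemma \ref{rc}, with $B=F$, gives a coding of $E$.

\medskip
This completes the construction. Let $(k,\Gamma,\delta)$ now denote the union of the developments $(k_n,\Gamma_n,\delta_n)$. It is a development of $R$, because an initial segment of $\delta_n(a)$ is either $\delta_n(a)$ or a truncation at an element of its support.

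Since $k_n$ and $\Gamma_n$ are sections of $F_n$, we have $k\cap F_n=k_n$ and $\Gamma\cap F_n=\Gamma_n$. So $X''$ computes $k$ and $\Gamma$. Given $a\in R$ and $t^g\in\Gamma$, the oracle $X''$ finds a field $F_n$ containing both, and a code for $\delta(a)$. It then computes $\delta(a)(g)$ by Lemma \ref{collect}. To compute the truncation, it searches $F_n$ for an element $b$ with $\delta(b)-\delta(a)|_g=0$, using Lemmas \ref{ops} and \ref{collect}.
\end{proof}

In Theorem \ref{dev} we chose the sections as we went along. Suppose instead that a residue field section $k$, a value group section $\Gamma$ and a well ordering $\prec$ of $R$ are prescribed. A nonzero finite sum $\sum c_it^{g_i}$ with distinct $g_i$ has in $R$ the sign of its leading term. So the identity on $k(\Gamma)$ extends uniquely to an embedding of $\RC(k\cup\Gamma)$ in $k((G))$, and this is a development by Fact \ref{trunc}.

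For $r\in R$, let $F_r=\RC(k\cup\Gamma\cup\{a\mid a\prec r\})$. If $r\notin F_r$, then $\{v(r-a)\mid a\in F_r\}$ has no largest element, since we can always add the leading term of $r-a$ to $a$. Applying Lemma \ref{imm}(i) along $\prec$, and taking unions at limits, we obtain the {\em Mourgues--Ressayre development} determined by $k$, $\Gamma$ and $\prec$. Its complexity does not depend on the order type of $\prec$.

\begin{theo}\label{canonical}
If $Z$ computes $R$, $k$, $\Gamma$ and $\prec$, then the Mourgues--Ressayre development that they determine is computable in $Z''$.
\end{theo}

\begin{proof}
Let $X=Z'$. Then $X$ decides which elements of $R$ are infinitesimal. It also decides whether $r\in F_r$, since $F_r$ is $Z$-c.e.\ uniformly in $r$.

Given $r$ and an index for a coding of $\{a\mid a\prec r\}$, Lemma \ref{rc} yields a coding of $F_r$. If $r\in F_r$, this gives a code for $\delta(r)$. If $r\notin F_r$, Lemma \ref{imm}(ii) gives one. The procedure is $X$-computable, and it consults the given coding only at elements $a\prec r$. By the recursion theorem, there is a partial $X$-computable function $\pi$ such that $\pi(r)$ is the result of this procedure applied to $r$ and an index for $\pi$. By induction along $\prec$, $\pi(r)$ is defined and is a code for $\delta(r)$, for every $r\in R$. By Lemma \ref{collect}, $\delta$ is computable in $X'=Z''$.
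\end{proof}

Theorem \ref{canonical} contrasts with the exponential case. There, Ressayre's canonical construction need not be completed within $L_{\omega_1^{CK}}$, even for arithmetical data \cite{dkkl}. The level $\Delta^0_3$ in Theorem \ref{dev} is optimal in the arithmetical hierarchy, but we do not know whether there is a computable real closed field all of whose developments compute $\emptyset''$.

\end{document}
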